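# Which Hankel matrices commute with a Jacobi matrix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all commuting pairs formed by a semi-infinite Hankel matrix of infinite rank and a Jacobi matrix, assuming no regularity, positivity or boundedness. This solves, for infinite rank, a problem posed by Štampach and Šťovíček. We also classify the commuting pairs for nondegenerate weighted Hankel matrices, a class containing all strictly totally positive ones. It follows that the generalized Hilbert matrices and two elementary variants are the only non-compact positive Hankel operators commuting with an essentially self-adjoint Jacobi matrix. In the totally positive weighted case, only four families can have continuous spectrum. One of them is new, and we diagonalize it.

## 1. Introduction and results

All matrices are real and indexed by $0,1,2,\dots$. A *Jacobi matrix* $J$ is symmetric and tridiagonal, with diagonal entries $b_j$ and off-diagonal entries $a_j=J_{j-1,j}\ne0$. We put $a_0=0$. A *weighted Hankel matrix* is $M=(w_jw_kh_{j+k})$ with $w_j\neq0$. When $w\equiv1$ it is a Hankel matrix, denoted $H$.

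### Previous work

The standard way to diagonalize a Hankel operator explicitly is to find a commuting second-order operator. Rosenblum [2] did this for the Hilbert matrices $h_n=1/(n+\theta)$, and commuting tridiagonal matrices go back to Sawyer [3] and Grünbaum [4]. Kalvoda and Šťovíček [1] diagonalized a three-parameter weighted family in this way. Štampach and Šťovíček found further examples [6, 8, 9].

The strongest converse I know of is [7], which finds the Hankel matrices commuting with the Jacobi matrices of the hypergeometric Askey scheme. That paper asks for a characterization of all Jacobi matrices commuting with a nontrivial Hankel matrix, and says that a solution "seems to be out of reach at the moment".

Related problems were treated for finite Toeplitz matrices [5] and for Hankel integral operators [11]. Zhedanov [10] solved a bidiagonal analogue, in which the three cases of the following definition also appear.

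### Hankel matrices

A sequence $u$ is of *Heun type with base* $q\in\mathbb C^*$ if $u_{j+1}-(q+q^{-1})u_j+u_{j-1}$ is constant. Writing $\langle\ \rangle$ for linear span, this means that $u$ lies in
$$\langle1,q^j,q^{-j}\rangle\ \ (q\ne\pm1),\qquad \langle1,j,j^2\rangle\ \ (q=1),\qquad \langle1,(-1)^j,j(-1)^j\rangle\ \ (q=-1).$$

**Theorem 1.** *A Hankel matrix $H$ of infinite rank commutes with a Jacobi matrix $J$ if and only if*
$$(a_{n+1}-a_1)h_{n+1}+(b_n-b_0)h_n+a_nh_{n-1}=0\qquad(n\ge1)$$
*and the pair belongs to one of the following families. The list is up to scaling $H$ and $J$, adding a scalar to $J$, and conjugating both by $\operatorname{diag}((-1)^j)$.*

1. *$a$ and $b$ are of Heun type with a common base.*
2. *$a$ is of Heun type, $b_j=\beta(-1)^j$, and $h_n=0$ for odd $n$.*
3. *$b=0$, $a_j=u_j+\beta(1-(-1)^j)$, and $h_n=0$ for even $n$. Here $u$ is of Heun type or $u_j=(-1)^jj(j+\theta)$.*
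4. *$h_n=1/(n+\theta)$ and, with $u=2j+\theta$,*
$$a_j=\kappa_0+\kappa_1(u-1)^2+\kappa_2(u-1)^4,\qquad b_j=-2\kappa_1u^2-\kappa_2(2u^4+4u^2).$$
5. *$h_n=1/\sinh(n\eta+\theta)$ and, with $u=2j\eta+\theta$ (parameters and scalings may be complex),*
$$a_j=\kappa_0+\kappa_1\cosh(u-\eta)+\kappa_2\cosh(2u-2\eta),\qquad b_j=-2\kappa_1\cosh u-2\kappa_2\cosh\eta\cosh2u.$$
6. *$h_n=\cos\frac{\pi(n-r)}2+\sin\frac{\pi(n-r)}2\cot(n\phi+\psi)$ with $r\in\{0,1\}$, and*
$$J=\kappa_1J_{\phi,\psi}+\kappa_2J_{\phi+\pi/2,\ \psi-\pi(r+1)/2}.$$
*Here $J_{\phi,\psi}$ has $a_j=\sin(j\phi)\sin((j-1)\phi+\psi)$ and $b_j=-\sin\phi\cos(2j\phi+\psi)$.*

Family 1 contains the known commuting pairs for the Hilbert, Stieltjes–Carlitz [8] and quantum Hilbert [9] matrices. Family 4 shows, for example, that $(1/(j+k+1))$ also commutes entrywise with the matrix $a_j=j^4$, $b_j=-2(j+\frac12)^4-(j+\frac12)^2$.

**Theorem 2.** *Let a bounded Hankel matrix $H$ commute with an essentially self-adjoint Jacobi matrix $J$. Then one of the following holds.*

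- *(a) $h_n=c\,\varepsilon_n/(n+\theta)$, where $\varepsilon_n$ is $1$, $(-1)^n$ or $1+(-1)^n$.*
- *(b) $h_n$ decays faster than every power of $n$, so $H$ is trace class.*
- *(c) $J$ is bounded and quasi-periodic, and the unit circle is a natural boundary of $\sum h_n\zeta^n$.*

Case (c) is impossible when $H\ge0$, because $h$ is then a moment sequence on $[-1,1]$.

### Weighted Hankel matrices

Put
$$P_j=(A_j,B_j,C_j)=\Big(a_{j+1}\frac{w_{j+1}}{w_j},\ b_j,\ a_j\frac{w_{j-1}}{w_j}\Big),\qquad v_n=(h_{n+1},h_n,h_{n-1}).$$
A real sequence $P$ arises in this way exactly when $C_0=0$ and $A_jC_{j+1}>0$. One recovers $J$ and $w$ from $a_{j+1}^2=A_jC_{j+1}$ and $w_{j+1}/w_j=A_j/a_{j+1}$. As in [6], the equation $MJ=JM$ reads
$$(P_j-P_k)\cdot v_{j+k}=0\qquad(j,k\ge0,\ j+k\ge1).\tag{E}$$
The dot product is bilinear. The case $k=0$ is
$$(P_n-P_0)\cdot v_n=0\qquad(n\ge1).\tag{R}$$

Call $M$ *nondegenerate* if no nontrivial finite combination of its rows vanishes on an infinite arithmetic progression.

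We use two kinds of coordinate: $x_n=n$ with $\sigma x=x+1$, and $x_n=q^n$ with $\sigma x=qx$, where $q$ is not a root of unity. For a rational function $\rho$, let $v(x)$ be the triple of coprime polynomials proportional to $(\rho(x),1,1/\rho(\sigma^{-1}x))$, and let $\Pi$ be the span of its entries. We say that *$h$ has ratio $\rho$* if $v_n\in\mathbb Cv(x_n)$ for all $n\ge1$.

**Theorem 3.** *A nondegenerate $M$ commutes with $J$ if and only if one of the following holds, where $n=j+k$.*

- *(I) $A,B,C$ are of Heun type with a common base, and (R) holds.*
- *(II) $h$ has a ratio of degree one, and $P_j\cdot v(x_n)=\Phi(x_j,x_k)$ for a symmetric polynomial $\Phi$ of degree at most two in each variable.*
- *(III) $h$ has a ratio of degree two of the form*
$$\rho=z\frac{(x-\xi)(x-\xi')}{(x-\sigma\xi)(x-\xi'')},\qquad \xi+\xi'=\sigma\xi+\xi'',$$
*with $\Pi=\langle1,x,x^3+\mu x^2\rangle$. Moreover, for some $f\in\Pi$ and according to the coordinate, $P_j\cdot v(x_n)-f(x_n)$ equals*
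$$\kappa_1jk+\kappa_2jk(jk+n^2+\mu n)\quad\text{or}\quad\kappa_1(q^j+q^k)+\kappa_2(q^n+\mu)(q^{2j}+q^{2k}).$$

For fixed $j$, each expression in (II) and (III) lies in $\Pi$ as a function of $x_n$, so it defines $P_j$ uniquely.

Call $M$ *totally positive* if $w_j>0$ and $h$ is the moment sequence of a positive measure on $[0,\infty)$ with infinite support. All minors of $M$ are then positive, so $M$ is nondegenerate. We use the standard Pochhammer notation [12].

**Theorem 4.** *Let $M$ be bounded and totally positive, with spectrum that is not pure point. If $M$ commutes with a self-adjoint realization of a Jacobi matrix, then $M_{jk}$ is a constant multiple of one of the following, where $0<q<1$.*

- *(i) The Kalvoda–Šťovíček matrix*
$$\frac{(\alpha)_{j+k}}{(\beta+\gamma)_{j+k}}\sqrt{\frac{(\beta)_j(\gamma)_j(\beta)_k(\gamma)_k}{(\alpha)_j\,j!\,(\alpha)_k\,k!}},\qquad\beta+\gamma>\alpha>0,\quad\beta\gamma>0.$$
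- *(ii) $2^{-j-k}(\alpha)_{j+k}\big/\sqrt{(\alpha)_j\,j!\,(\alpha)_k\,k!}$, with $\alpha>0$.*
- *(iii) $q^{\binom j2+\binom k2}h_{j+k}\big/\sqrt{(q,\gamma;q)_j(q,\gamma;q)_k}$, where $\gamma<1$ and $h_{n+1}+\beta h_n+(\gamma-q^{1-n})h_{n-1}=0$.*
- *(iv) The matrix*
$$Q_{jk}=\frac{q^{(j-k)^2/2}(\alpha;q)_{j+k}}{\sqrt{(q,\alpha,\beta,\gamma;q)_j(q,\alpha,\beta,\gamma;q)_k}},$$
*where $\alpha<1$, $\beta\gamma=\alpha q$, and $(1-\beta q^j)(1-\gamma q^j)>0$ for all $j\ge0$.*

Families (i), (ii) and (iii) are those studied in [1], [6] and [9]. Of family (iv), the case $(\beta,\gamma)=(-q,-\alpha)$ appears in [9].

**Theorem 5.** *With parameters as in (iv), let $J$ have entries*
$$a_j=\sqrt{(1-q^j)(1-\alpha q^{j-1})(1-\beta q^{j-1})(1-\gamma q^{j-1})},$$
$$b_j=q^{-1/2}\big[\alpha(1+q)q^{2j}-(q+\alpha+\beta+\gamma)q^j\big].$$
*This is a continuous dual $q$-Hahn Jacobi matrix, and*
$$Q=\frac1{(\beta,\gamma;q)_\infty}\prod_{m\ge0}\big(1+q^{m+1/2}J+q^{2m+1}\big).$$
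*The absolutely continuous spectrum of $Q$ is simple. It is the interval with endpoints $(\pm q^{1/2};q)_\infty^2/(\beta,\gamma;q)_\infty$.*

We do not classify matrices of finite rank. For degenerate weighted matrices that are not Hankel, we prove structural results (Propositions 6 and 8, Lemma 7) but give no complete list.

## 2. The coefficients are exponential polynomials

In Sections 2–4, $M$ has infinite rank. An *exponential polynomial* is a finite sum $\sum p_\lambda(j)\lambda^j$ with polynomials $p_\lambda$ and $\lambda\ne0$. Its *order* is $\sum(1+\deg p_\lambda)$. If it vanishes at that many consecutive integers, it is zero. By Kronecker's theorem, infinite rank means that $h$ is not eventually an exponential polynomial.

If $P$ is of Heun type, then (R) implies (E). Indeed, $P_j-P_{n-j}$ solves a scalar second-order recurrence in $j$ and is odd about $n/2$. So all these vectors are multiples of $P_n-P_0\ne0$.

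From now on assume (E). Since $C_0=0\ne C_n$, the sequence $P$ is not periodic, and (R) determines $h_{n-1}$ from $h_n,h_{n+1}$. We call this *backward uniqueness*. In particular, $h$ eventually has no two consecutive zeros.

**Proposition 6.** *$P$ is an exponential polynomial. For all large $n$, $(P_j-P_{n-j})\cdot v_n=0$ for every $j\in\mathbb Z$.*

*Proof.* Put $f_v(j)=P_j\cdot v$ and $(Tf)(j)=f(j+1)$. Equation (E) says that $f_{v_n}(j)=f_{v_n}(n-j)$ for $0\le j\le n$.

*Step 1: $v_n$ and $v_{n+1}$ are independent for large $n$.* Otherwise both are nonzero multiples of $v=(z^2,z,1)$ with $z\ne0$. Then $f_v$ is symmetric on both $[0,n]$ and $[0,n+1]$, hence constant there. So $z^m$ solves (R) up to index $n+1$, and backward uniqueness makes $h$ geometric up to that index. This cannot happen for arbitrarily large $n$.

*Step 2: for fixed $r$ and large $n$, the sequences $T^if_{v_{n+i}}$, $0\le i\le r$, span a space of dimension at most three.* They lie in the finite-dimensional span of $T^iA,T^iB,T^iC$, $0\le i\le r$. Restriction to $[0,n]$ is injective on that span for large $n$. On $[0,n]$ we have $T^if_{v_{n+i}}(j)=f_{v_{n+i}}(n-j)$, which is a combination of $A_{n-j},B_{n-j},C_{n-j}$.

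*Step 3.* Let $W\subset\mathbb C^3$ be the space of $v$ such that $f_v$ is annihilated by a nonzero polynomial in $T$. The $\mathbb C[T]$-module generated by $A,B,C$, taken modulo torsion, is free. In a basis of it, each $f_v$ is a polynomial vector of degree at most some fixed $d$, and this vector vanishes exactly when $v\in W$.

Four indices in $[n,n+r]$ with $v_{n+i}\notin W$, at mutual distances greater than $d$, would contradict Step 2. So this window contains at most $3(d+1)$ such indices. Hence there are arbitrarily long runs of consecutive $n$, arbitrarily far out, with $v_n\in W$. By Step 1, $\dim W\ge2$.

For $v\in W$, the sequence $f_v$ agrees beyond a fixed index with an exponential polynomial $e_v$ of bounded order. Suppose $v_n\in W$ and $n$ is large. Then $e_{v_n}(j)=e_{v_n}(n-j)$ on a long interval, hence on $\mathbb Z$. The symmetry of $f_{v_n}$ now gives $f_{v_n}=e_{v_n}$ at small indices too.

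These $v_n$ span $W$, by Step 1 if $\dim W=2$ and by infinite rank if $\dim W=3$. So $f_v=e_v$ for every $v\in W$.

*Step 4: $W=\mathbb C^3$.* Suppose $W=\{v:u\cdot v=0\}$ with $u\ne0$. Step 1, applied on a run, gives $u_1u_3\ne0$. Let $\tilde h$ be the solution of $u\cdot\tilde v_n=0$ on $\mathbb Z$ that agrees with $h$ on a long run.

Then $(P_n-P_0)\cdot\tilde v_n$ is an exponential polynomial in $n$, of order bounded independently of the run. It vanishes on the run, hence identically. By backward uniqueness, $h=\tilde h$ from index $0$ to the end of the run. Thus $u\cdot v_n=0$ for all $n$, contradicting infinite rank. ∎

## 3. Exponents, and the proof of Theorem 3

We now identify sequences in $n$ that agree for large $n$. Let $(ty)_n=y_{n+1}$ and $V=\langle th,h,t^{-1}h\rangle$. For a nonzero Laurent polynomial $p$, the sequence $p(t)h$ is not an exponential polynomial. In particular $\dim V=3$.

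Write $P_j=\sum p_\lambda(j)\lambda^j$. Call $\lambda$ an *exponent* if $p_\lambda\ne0$, except that $1$ counts only when $p_1$ is nonconstant. The terms with exponents $\lambda^{\pm1}$ form a *block*.

Put $F_\lambda(j)=p_\lambda(j)\cdot v_n$, a polynomial in $j$ with coefficients in $V$. Proposition 6 gives
$$F_{1/\lambda}(j)=\lambda^nF_\lambda(n-j).\tag{3.1}$$
If $F_\lambda=yj^m+y_1j^{m-1}+\cdots$ with $y\ne0$, then
$$\lambda^ny\in V,\qquad\text{and}\qquad\lambda^n(mny+y_1)\in V\ \text{ if } m\ge1.\tag{3.2}$$
For $\lambda=1$, (3.1) shows that $m$ is even and $2y_1=-mny$.

Call an exponent $q$ *regular* if $q=1$ or $q$ is not a root of unity. Put $x=n$ or $x=q^n$ respectively. In both cases there is $y\ne0$ with $y,xy\in V$.

**Lemma 7.** *Let $q$ be a regular exponent. Every exponent $r$ satisfies $r^2\in q^{\mathbb Z}$. If $q\ne1$, then $p_q$ is constant.*

*Proof.* Let $K=\mathbb C(x)$ and $E=KV$. The relation between $y$ and $xy$ is a recurrence for $h$ over $K$ of order at most two. Hence $\dim_KE\le2$ and $E$ is $t$-invariant.

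Let $\chi$ be $r^n$ or $n$. Suppose that $1,\chi,\chi^2$ are independent over $K$, and that $e,\chi e\in E$ for some $e\ne0$. The subspace $E'=\{g\in E:\chi g\in E\}$ is $t$-invariant. If $E'=E$, the Cayley–Hamilton theorem and $v_n\ne0$ give a quadratic equation for $\chi$ over $K$, which is excluded. So $E'=Ke$. Then $e$ satisfies a first-order recurrence and is eventually nowhere zero. Consequently
$$E=Ke\oplus K\chi e,\qquad t(Ke)=Ke.\tag{3.3}$$

Suppose $r^2\notin q^{\mathbb Z}$, and take $\chi=r^n$. By (3.2) we may choose $e=p(t)h$ with $\chi e=p'(t)h$. Both summands in (3.3) are $t$-invariant. The component of $h$ in the first is killed by $p'(t)$, and its component in the second by $p(t)$. So $p(t)p'(t)h=0$, a contradiction.

Suppose $q\ne1$ and $m=\deg p_q\ge1$. By (3.2), we may apply (3.3) with $\chi=n$ and $e=y$. The $K$-linear map $\pi(ky+k'ny)=k'y$ commutes with $t$. Write $y=p(t)h$. Then $p(t)\pi h=0$, so $\pi V$ consists of exponential polynomials. It contains $\pi y_1$ and $x(my+\pi y_1)$. Thus $y$ is an exponential polynomial, a contradiction. ∎

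It follows that if $1$ is an exponent, the only other possible exponent is $-1$. If $q,r\ne1$ are regular exponents, then $r^2=q^i$ and $q^2=r^l$ with $il=4$. So, up to inversion and interchange,
$$r\in\{q,-q,q^2\}.\tag{3.4}$$

**Proposition 8.** *Suppose that $\deg p_1\ge4$, or that $q\ne1$ and $q^2$ are regular exponents. Then (II) or (III) of Theorem 3 holds. In particular, $P$ is a quartic polynomial, or its exponents are exactly $q^{\pm1},q^{\pm2}$.*

*Proof.* Choose a basis $y,xy,y'$ of $V$.

In the first case, differentiate (3.1) an even number of times and rescale, to get a symmetric quartic $yj^4-2nyj^3+y_2j^2+y_3j+y_4$. Its derivative vanishes at $n/2$, so $n^3y=ny_2+y_3$. In the second case there is $y_2\ne0$ with $y_2,x^2y_2\in V$. Expanding in the basis gives, in either case,
$$N(x)y=D(x)y',\qquad\deg N\le3,\quad D\ne0,$$
with $D\in\langle1,x\rangle$ in the first case and $D\in\langle1,x^2\rangle$ in the second.

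Therefore $V=(y/D)\langle D,xD,N\rangle$. So $h_{n+1}/h_n=\rho(x_n)$ eventually, with $\rho$ rational, and $v(x)$ has degree $d\le3$. By (3.2), $\lambda^n\in\mathbb C(x)$ for every exponent $\lambda$. With Lemma 7, this shows that $P$ is a polynomial or has exponents exactly $q^{\pm1},q^{\pm2}$.

Write $\rho=p/s$ with coprime binary forms of degree $e$, and let a minus subscript denote composition with $\sigma^{-1}$. Then
$$v=(X,Y,Z)=(pp_-,\,sp_-,\,ss_-)/g,\qquad g=\gcd(p_-,s).$$
If $\deg g=e$, then $h_n=cz^ns(x_n)$ eventually, which has finite rank. Hence $e<d\le2e$, and $(e,d)$ is $(1,2)$ or $(2,3)$.

Put $F(j,k)=P_j\cdot v(x_{j+k})$. It is symmetric for large $j+k$, hence identically.

*The case $(1,2)$.* Here $F$ has degree at most two in $x_k$. Symmetry gives the form in (II).

*The case $(2,3)$.* Regard $D$ as a binary quadratic; it is coprime to the binary cubic $N$. We have $v\equiv NO\pmod D$ for a constant vector $O$. Since $\gcd(X,Y)$ is linear, $(O_1,O_2)\ne0$. Therefore $\gcd(X,Y)$ is coprime to $D$. As $D$ divides $O_2X-O_1Y$, it is proportional to $O_2p-O_1s$. So $D\in\langle p,s\rangle$. The same argument for $(Y,Z)$ gives $D\circ\sigma\in\langle p,s\rangle$.

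If $D$ and $D\circ\sigma$ were independent, then $\langle p,s\rangle$ would be $\langle1,x\rangle$ or $\langle1,x^2\rangle$. The first contradicts $e=2$, and the second contradicts $\deg g=1$. So $D$ is constant, after replacing $q$ by $1/q$ if necessary.

Thus $\Pi=\langle1,x,x^3+\mu x^2\rangle$ and $1\in\langle p,s\rangle$. Let $\sigma\xi$ be the root of $g$, so that $p(\xi)=s(\sigma\xi)=0$. By coprimality $\xi$ is not fixed by $\sigma$, so it is finite. Neither $p$ nor $s$ is then constant, and $p-zs$ is constant for some $z\ne0$. This is the form of $\rho$ in (III).

It remains to find $F$. If $x=q^n$, (3.1) gives
$$F=f_0(x)+f_1(x)(q^j+q^k)+f_2(x)(q^{2j}+q^{2k}),\qquad f_i,\ x^if_i\in\Pi.$$
So $f_1$ is constant and $f_2$ is a multiple of $x+\mu$.

If $x=n$, write $F=\sum f_i(n)(jk)^i$. The degree in $k$ is at most three, so $i+\deg f_i\le3$. After substituting $k=n-j$, the coefficient of each power of $j$ must lie in $\Pi$. The coefficient of $j^4$ forces $f_3=0$, and that of $j^3$ forces $f_2$ to be constant. Subtract
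$$f_2\,jk(jk+n^2+\mu n)=f_2\big[j(n^3+\mu n^2)-\mu nj^2-2nj^3+j^4\big].$$
The remaining coefficient of $jk$ and its product with $n$ both lie in $\Pi$, so it is constant. This gives (III).

Finally, $v_n\in\mathbb Cv(x_n)$ for all $n\ge1$, by downward induction. The nonzero vector $v(x_n)$ is annihilated by $P_n-P_0$, and $C_n\ne0$, so $(X,Y)(x_n)\ne0$. The identity $X\cdot(Z\circ\sigma)=Y\cdot(Y\circ\sigma)$ and the statement for $n+1$ show that $(h_{n+1},h_n)$ is a multiple of $(X,Y)(x_n)$. Now apply (R). ∎

**Proof of Theorem 3.** Sufficiency of (I) was shown in Section 2. In (II) and (III) it follows from symmetry in $j,k$.

For necessity, let $U=\mathbb C[t^{\pm1}]h$. By nondegeneracy, no nonzero element of $U$ vanishes on a progression. If a root of unity $\omega\ne1$ were an exponent, (3.2) would give $(\omega^n-1)y\in U$. This element vanishes on a progression, so it is zero. Then $y$ vanishes on a progression, a contradiction. Thus all exponents are regular.

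Suppose that $q$ and $-q$ are both exponents, so $q^np(t)h\in U$ and $(-q)^np'(t)h\in U$ for some nonzero $p,p'$. Put $e=p(t)p'(t)h$. Then both sequences $(1\pm(-1)^n)q^ne$ lie in $U$, so both vanish. Hence $e=0$, a contradiction.

By Lemma 7 and (3.4), either $P$ is of Heun type or Proposition 8 applies. ∎

## 4. Proof of Theorem 1

Now $P_j=(a_{j+1},b_j,a_j)$. We first write (3.1) explicitly.

A block $\gamma q^j+\delta q^{-j}$ of $a$, with $q=e^{2\eta}\ne\pm1$, together with the corresponding block of $b$, gives
$$c(n+1)h_{n+1}+e(n)h_n+c(n-1)h_{n-1}=0.\tag{4.1}$$
Here $c(n)=\gamma e^{(n+1)\eta}-\delta e^{-(n+1)\eta}$, and $c,e$ belong to $\mathcal L=\langle e^{n\eta},e^{-n\eta}\rangle$.

For $\lambda=\pm1$, write the blocks of $a$ and $b$ as $\lambda^j\tilde a(j-\frac12)$ and $\lambda^j\tilde b(j)$. Put $c_i(n)=\tilde a^{(i)}(n/2)$ and $e_i(n)=\tilde b^{(i)}(n/2)$. Expanding (3.1) at $j=n/2$ gives
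$$c_i(n+1)h_{n+1}+e_i(n)h_n+c_i(n-1)h_{n-1}=0\qquad(\lambda=1,\ i\text{ odd}),\tag{4.2}$$
$$c_i(n+1)h_{n+1}-e_i(n)h_n-c_i(n-1)h_{n-1}=0\qquad(\lambda=-1,\ i+n\text{ odd}).\tag{4.3}$$

So every regular exponent gives a relation (4.1) with $c,e\in\mathcal L$ and $c\ne0$, where $\mathcal L=\langle1,n\rangle$ for $q=1$. We treat elements of $\mathcal L$ as binary linear forms.

### Step 1. If an exponent $\omega$ is a root of unity of order at least 3, then $p_\omega$ is constant

Suppose not, and put $x=\omega^n$. In (3.2), write $y=\alpha\cdot v_n$ and $xy=\beta\cdot v_n$, where
$$\alpha=(\omega\gamma,*,\gamma),\qquad\beta=(\delta/\omega,*,\delta).$$
Reality of $P$ gives $\beta=\pm\bar\alpha$. If $\gamma=0$, then $h$ vanishes outside one residue class and has consecutive zeros. So $\gamma\delta\ne0$, and we can extend $y,xy$ to a basis $y,xy,y'$ of $V$.

Let $\Lambda=\langle x^{-1},1,x\rangle$. The second relation in (3.2) becomes $(n+\pi(x))y=\ell(x)y'$, with $\pi\in\Lambda$ and $0\ne\ell\in\langle1,x^{-1}\rangle$. Hence $v_n$ is proportional to
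$$(X,Y,Z)(n)=nO+G(x),\qquad G\in\Lambda^3,$$
where $O\ne0$, $\alpha\cdot O=\beta\cdot O=0$, $\alpha\cdot G=\ell$ and $\beta\cdot G=x\ell$. In particular, $O$ is proportional to a real vector.

Consecutive vectors $v_n$ overlap, so $X(n)Z(n+1)=Y(n)Y(n+1)$. The $n^2$ terms give $O_1O_3=O_2^2$. Since $\gamma\ne0$, we may rescale so that $O=(z,1,1/z)$ with $z$ real.

Put $\Delta=G_1/z-G_2$. The terms linear in $n$ give $\Delta(x)=(G_2-zG_3)(\omega x)$. This holds at three or more points, hence identically. Therefore
$$G-G_2O=\big(z\Delta(x),\,0,\,-\Delta(x/\omega)/z\big).$$
We have $\Delta\ne0$ because $\ell\ne0$. The identity $(x\alpha-\beta)\cdot G=0$ becomes
$$z^2(\omega\gamma x-\delta/\omega)\Delta(x)=(\gamma x-\delta)\Delta(x/\omega).$$
Let $k$ and $l$ be the highest and lowest powers in $\Delta$. Comparing extreme coefficients gives $z^2=\omega^{-k-1}=\omega^{1-l}$. Since $z^2>0$, we get $k=-1$ and $l=1$, which is absurd.

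### Step 2. Chessboard matrices

Call $h$ a *chessboard* if it is eventually supported on one parity class $S$. Suppose this holds.

For large $n\in S$, (E) gives $b_j=b_{n-j}$. So $b$ is constant if $S$ is odd, and 2-periodic if $S$ is even. By (R), $h$ then vanishes at every index outside $S$.

For large $n\notin S$ put $\varrho(n)=h_{n+1}/h_{n-1}$. It is not constant, by infinite rank. The blocks of $a$ constrain it as follows.

- A regular exponent $q\ne1$ gives $\varrho=-q(q^n-\kappa)/(q^{n+2}-\kappa)$ with $\kappa\ne0$.
- The exponent $1$ gives $\varrho=-c_i(n-1)/c_i(n+1)$ for every nonzero $c_i$ with $i$ odd.
- The exponent $-1$ gives $\varrho=c_i(n-1)/c_i(n+1)$ for every nonzero $c_i$ with $i\in S$.

In the last two cases the nonzero $c_i$ in question must be proportional. So there is at most one, and it has degree exactly one. Thus a block with exponent $1$ is quadratic. For exponent $-1$, the polynomial $\tilde a$ has degree one if $S$ is even, and degree zero or two if $S$ is odd.

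Different nonperiodic blocks give different functions $\varrho$, so exactly one occurs. Then $\varrho$ is injective. An exponent that is a root of unity of order at least 3 would make $\varrho$ constant on a progression, by (4.1), so none occurs. We obtain families 2 and 3.

**From now on $h$ is not a chessboard.**

### Step 3. Restrictions on the exponent $-1$

We claim that the following is impossible, where $X,Z,c,e\in\mathcal L$ and $c\ne0$:

> On one parity class $v_n$ is proportional to $(X,c,Z)(n)$, and on the other $c(n+1)h_{n+1}+e(n)h_n\pm c(n-1)h_{n-1}=0$.

Indeed, $X,Z\ne0$ because $h$ is not a chessboard. We get the identity
$$\frac{c(n+1)^2}{Z(n+1)}\pm\frac{c(n-1)^2}{X(n-1)}=-e(n).$$
If the denominators are proportional, the scalar factors in $v_n=\kappa_n(X,c,Z)(n)$ form a geometric sequence. If not, their zeros cannot cancel each other, so $X$ and $Z$ are multiples of $c$. In both cases $h$ has finite rank. This proves the claim.

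Let $-1$ be an exponent, of degree $m$. In (4.3) with $i=m$ we have $c_m\ne0$, since $h$ is not a chessboard. So
$$h_{n+1}-h_{n-1}=\beta h_n\qquad(n\not\equiv m \bmod 2).\tag{4.4}$$

Suppose there is also a regular exponent. Solve (4.1) and (4.4) for $h_{n\pm1}$, noting that $c(n+1)+c(n-1)$ is a nonzero multiple of $c(n)$. This gives the forbidden situation.

Suppose $m\ge2$. Normalize $c_{m-1}=\nu:=n+\theta$ and $c_{m-2}=\nu^2+\kappa$. Subtract $\nu^2+1+\kappa$ times (4.4) from the relation with $i=m-2$. The quadratic terms cancel, leaving $2\nu(h_{n+1}+h_{n-1})=l(n)h_n$ with $\deg l\le1$. With (4.4) and the relation for $i=m-1$, this is again the forbidden situation.

So if $-1$ is an exponent, its degree is at most one and no exponent is regular.

### Step 4. No regular exponent

Since $P$ is not periodic, $-1$ is an exponent of degree one. By (4.3), with real parameters and $\nu=n+\theta$,
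$$\begin{aligned}h_{n+1}-h_{n-1}&=\beta h_n&&(n\text{ even}),\\(\nu+1)h_{n+1}-(\nu-1)h_{n-1}&=(\beta\nu+\beta')h_n&&(n\text{ odd}).\end{aligned}\tag{4.5}$$
Thus $G=\sum h_n\zeta^n$ converges near $0$. Let $G_0,G_1$ be its even and odd parts, and put $L=\zeta^{-1}-\zeta$.

By (4.5), $LG_1-\beta G_0$ is a Laurent polynomial. Also, $(LG_0-\beta G_1)'$ is a combination of $G_0,G_1,1$ with Laurent polynomial coefficients. All zeros of $L^2-\beta^2$ are real. So $G$ continues analytically along every nonreal ray from $0$.

Suppose that a nonreal root of unity $\omega$ is an exponent, so $y,\omega^ny\in V$ with $y\ne0$. The generating function of $y$ then continues along every ray, so it is entire. Hence $h$ is an exponential polynomial plus a sequence decaying faster than every exponential.

Each part satisfies (4.5) separately, since no nonzero exponential polynomial decays that fast. The backward form of (4.5) has bounded coefficients, so the second part eventually vanishes. This contradicts infinite rank. We are therefore in family 1 with base $-1$.

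### Step 5. A regular exponent

By Lemma 7 and Step 3, all exponents are regular. If we are not in family 1, then (3.4) and Proposition 8 leave three cases:

- (A) $P$ is a quartic polynomial.
- (B) The exponents are $q^{\pm1},q^{\pm2}$.
- (C) The exponents are $q^{\pm1},-q^{\pm1}$.

In (A) and (B), $h_{n+1}/h_n$ is a rational function $\rho$ on $\mathcal X=\mathbb P^1$.

In (C), let $\mathcal X=\{\pm1\}\times\mathbb P^1$, with coordinates $(\varepsilon,x)=((-1)^n,q^n)$ and $\sigma(\varepsilon,x)=(-\varepsilon,qx)$. The relations (4.1) for $q$ and $-q$ are independent on each component: as $x\to\infty$, the ratio of their outer coefficients tends to $q^{\pm1}$ and $-q^{\pm1}$ respectively. So $\rho$ is again rational on $\mathcal X$. It is not identically $0$ or $\infty$ on either component, since $h$ is not a chessboard.

We locate the poles of $h$ by the usual valuation method for recurrences [15]. Along a $\sigma$-orbit $(p_k)$, choose integers $m_k$ with $m_{k+1}-m_k=\operatorname{ord}_{p_k}\rho$. If the coefficient $c$ of a relation (4.1) has no zero on the orbit, that relation makes $\min(m_k,m_{k+1})$ constant. The total order of $\rho$ on the orbit is then zero.

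This applies to all orbits but at most one. In (A) and (B), the linear form $c$ has one zero. In (C), the two relations have zero sets $\{x=x_0\}$ and $\{\varepsilon x=x_1\}$, and at most one orbit meets both, since $-1\notin q^{\mathbb Z}$. The divisor of $\rho$ has degree zero, so the total order vanishes on the remaining orbit too.

Telescoping now gives $h_n=z^nf$ with $f$ rational on $\mathcal X$. By infinite rank, $f$ has a pole on an infinite orbit. Relation (4.1) shows that the first and last poles on such an orbit are simple and are zeros of $c$. Hence there is exactly one such pole. In every relation (4.1) or (4.2), both $c$ and $e$ must vanish there.

*Case (A).* Let the pole be at $\nu=n+\theta=0$, and put $g=\nu h$. The polynomials $c_1,e_1$ and their second derivatives vanish at $\nu=0$. So we may take $c_1=\nu^3+\kappa\nu$ and $e_1=\mu\nu^3+\mu'\nu$. Relations (4.2) become
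$$g_{n+1}+\mu g_n+g_{n-1}=0,\qquad2\nu(g_{n+1}-g_{n-1})=\big((1+\kappa)\mu-\mu'\big)g_n.$$
Here $z^{-n}g$ is a polynomial that does not vanish at $\nu=0$. So $\mu'=(1+\kappa)\mu$, and $g$ is a multiple of $(\pm1)^n$. Normalizing $g=1$ gives $\mu=-2$. Integrating $c_1$ and $e_1$ gives family 4.

*Case (B).* Let the pole be at $x=x_0$. The coefficients $c,e$ are multiples of $\sinh(n\eta+\theta)$ in the first relation and of $\sinh(2n\eta+2\theta)$ in the second. So $g=h\sinh(n\eta+\theta)$ and $g\cosh(n\eta+\theta)$ both satisfy recurrences $u_{n+1}+\mu u_n+u_{n-1}=0$, with possibly different $\mu$.

Up to geometric factors, $g$ and $(x+x_0)g$ are therefore Laurent polynomials with at most two terms. Since $g$ does not vanish at $x_0$, it is a single exponential $cz^n$. The two roots $ze^{\pm\eta}$ of the second recurrence have product one, so $z=\pm1$. This determines both blocks and gives family 5.

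*Case (C).* Let the pole be at $(\varepsilon_0,x_0)$. As in (B), $g=(x-x_0)h$ and $(\varepsilon\varepsilon_0x-x_0)h$ are each sums of at most two exponentials. The characteristic roots for $g$ have product $q$.

On the component $\varepsilon=-\varepsilon_0$, the function $f$ is a nonzero Laurent polynomial, and $(x\pm x_0)f$ are both binomials. So $f$ is a monomial there, and we may assume $h_n=z^n$ and $g=z^n(x-x_0)$ on that parity class.

On the other class each of the two terms of $g$ can only change sign, and $g$ must not vanish at $x_0$. So $g=\pm z^n(x+x_0)$ there. The product of the characteristic roots is then $-z^2q$, which gives $z=\pm i$.

Thus $h_n$ is proportional to $i^n$ on one class and to $\pm i^n(x+x_0)/(x-x_0)$ on the other. Reality forces $|q|=|x_0|=1$, and $h$ has the form in family 6. The identity
$$h_n\sin(n\phi+\psi)=\sin\big(n\phi+\psi+\tfrac\pi2(n-r)\big)$$
identifies one block as $J_{\phi,\psi}$. The substitution $(\phi,\psi)\mapsto(\phi+\frac\pi2,\psi-\frac\pi2(r+1))$ preserves $h$ and gives the other.

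So far the formulas for $h$ in families 4–6 hold for large $n$. They satisfy (R) identically in $\theta$ or $\psi$, and a pole at an index $n-1\ge0$ would force $a_n=0$. Backward uniqueness therefore extends them to all $n\ge0$.

### Sufficiency

Family 1 was treated in Section 2. In families 2 and 3, (E) is immediate for $n\in S$. For $n\notin S$, the vectors $(a_{j+1}-a_{k+1},a_j-a_k)$ with $j+k=n$ are parallel, so (E) follows from (R). In families 4–6, the computations of Step 5 verify (3.1) for each block. ∎

## 5. Spectral consequences

We use two classical results on second-order recurrences.

**Poincaré–Perron** [13]. Suppose the coefficients of a monic recurrence converge and the last one is eventually nonzero. Then there is a basis of solutions whose growth rates $\limsup|\psi_j|^{1/j}$ are the moduli of the limiting characteristic roots. Every solution that is not eventually zero has one of these rates.

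**Birkhoff–Adams** [14]. Consider $\psi_{j+1}-(1+r_j+s_j)\psi_j+r_j\psi_{j-1}=0$, where $r_j=1-d/j+\cdots$ and $s_j=\tau/j+\cdots$ have asymptotic power series in $1/j$.

- If $\tau\ne0$, there are solutions asymptotic to $j^{1/4-d/2}e^{\pm2\sqrt{\tau j}}$.
- If $\tau=0$, there is a basis of solutions $O(j^{k_\pm}\log j)$, with real $k_\pm$ and $k_++k_-=1-d$.

Call $J$ *discrete* if all its self-adjoint realizations have compact resolvent. This holds whenever $J$ is not essentially self-adjoint. Put $\delta_j=|b_j|-|a_j|-|a_{j+1}|$.

**Lemma 9.** *Let $a_j^2$ and $b_j$ be polynomials for large $j$, with $\deg a_j^2=2d$.*

1. *If $d>1$ and $\limsup\delta_j/j^{d-1}<0$, then $J$ is not essentially self-adjoint.*
2. *If $J$ is not discrete, then $\deg b\le d$. Moreover, either $d\le1$, or $d=2$ and $\delta_j=O(1)$.*

*If instead $a_j^2$ and $b_j$ are Laurent polynomials in $q^j$ with $0<q<1$, and $J$ is unbounded, then $J$ is discrete.*

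*Proof.* We may take $a_j>0$ and, eventually, $b_j\le0$. Consider the equation $J\psi=0$ for large $j$.

Suppose $\lim|b_j|/a_j<2$. The transfer matrices have bounded variation and an elliptic limit. Diagonalizing them shows that every solution is $O(a_j^{-1/2})$. If the limit is $2$ and $\delta_j\sim\tau j^{d-1}$ with $\tau<0$, then $d$ is an integer, and Birkhoff–Adams gives $\psi_j=O(j^{1/4-d/2})$. For $d>1$ all solutions lie in $\ell^2$ in both cases. This proves part 1.

If $\delta_j\to+\infty$, the bound $-\langle J\psi,\psi\rangle\ge\sum(\delta_j-C)|\psi_j|^2$ shows that $J$ is discrete.

$J$ is also discrete if there are independent solutions $u,u'$ with $\sum_{j\le k}|u_ju'_k|^2<\infty$. Their Green kernel is then Hilbert–Schmidt, so the maximal domain embeds compactly in $\ell^2$. By Birkhoff–Adams this applies when $d\ge3$ and $\delta_j=O(j^{d-2})$. Together these cases prove part 2.

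In the Laurent case, either $\delta_j\to\infty$, or $a_j\sim cR^j$ with $R>1$ and $b_j/a_j$ convergent. In the latter case the characteristic roots have product $1/R$, and Poincaré–Perron gives the Green kernel condition. ∎

### Proof of Theorem 2

We have $h\in\ell^2$. If the rank is finite, $h$ decays exponentially. So assume the rank is infinite and apply Theorem 1.

Suppose there is a regular exponent $q\ne1$, and put $G=\sum h_n\zeta^n$. By (3.2), $G(q\zeta)=R_1(\zeta)G(\zeta)+R_2(\zeta)$ with rational $R_1\ne0$ and $R_2$. If $|q|\ne1$, this continues $G$ meromorphically across the unit circle. If $|q|=1$, the set of points of the circle where $G$ so continues is open and invariant under an irrational rotation. It is therefore the whole circle or empty.

Since $G\in H^2$, continuation across the whole circle implies exponential decay, which is (b). Otherwise we have (c), because $J$ is bounded and quasi-periodic by Theorem 1.

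Now suppose there is no such exponent. Family 4 gives (a). In families 2 and 3 with $|a_j|$ of quadratic growth, $J$ is a bounded perturbation of a matrix covered by Lemma 9(1), so these cases are excluded. By Step 2, only family 1 with base $\pm1$ remains.

*Base $-1$.* Here (4.5) holds for all $n\ge1$. If $\beta\ne0$, neither root of $z^2-\beta z-1$ is unimodular, and Poincaré–Perron gives (b). If $\beta=0$, the odd terms are constant, hence zero, and $(n+\theta)h_n$ is constant for even $n$. This is (a).

*Base $1$.* If $a$ is linear, then $b$ is quadratic. So $|h_n|\le C(|h_{n-1}|+|h_{n+1}|)/n$ for large $n$, giving (b).

Otherwise normalize $a_j=j(j+\theta-1)$ and $b_j=-\beta j^2-(2\theta+\tau)j$ with $\beta\ge0$. If $\beta>2$, Poincaré–Perron gives (b). Lemma 9(1) excludes $\beta<2$, and also $\beta=2$ with $\tau<0$. For $\beta=2$, the sequence $g_n=(n+\theta)h_n$ satisfies
$$g_{n+1}-2g_n+g_{n-1}=\tau h_n.$$
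If $\tau>0$, Birkhoff–Adams gives (b). If $\tau=0$, then $g$ is linear, and $h\in\ell^2$ makes it constant. This is (a). ∎

### Proof of Theorem 4

The eigenvalues of $J$ are simple. So if $J$ had pure point spectrum, $M$ would too. Hence $J$ is neither discrete nor a scalar plus a compact operator.

By total positivity, every nonzero real element of $V$ eventually has a fixed strict sign. The argument of every nonzero element of $V$ therefore converges, and (3.2) shows that all exponents are positive. By Theorem 3, $P$ is a polynomial of degree two or four, or a Laurent polynomial in $q^j$ with $0<q<1$.

We may rescale $J$, add a scalar to it, and replace $(h_n,w_j)$ by $(z^nh_n,z^{-j}w_j)$ with $z>0$. Recall that $w_{j+1}^2/w_j^2=A_j/C_{j+1}$.

*Polynomial case.* Apply Lemma 9(2) with $2d=\deg A+\deg C$, noting that $\deg C\ge1$. If $\deg P=4$, then $\deg C=4$, $A$ is constant and $\deg B\le2$. The relation $2y_1=-4ny$ then forces $h=0$ eventually. So $\deg P=2$.

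If $d\le1$, then $A$ is constant, $\deg B\le1$, and $C$ is a multiple of $j(j+\alpha-1)$. Equation (R) and positivity give $h_n=h_0z^n(\alpha)_n$ with $\alpha>0$. So $M$ is proportional to the matrix (ii) multiplied by $\kappa^{j+k}$ for some $\kappa>0$. Its diagonal is of order $\kappa^{2j}j^{-1/2}$. Since $M\ge0$ is bounded and not trace class, $\kappa=1$.

If $d=2$, normalize $A=(j+\beta)(j+\gamma)$ and $C=j(j+\alpha-1)$. The condition $\delta_j=O(1)$ means $B=\pm(A+C)+\text{const}$. Positivity of $h$ excludes the plus sign. Thus (R) becomes
$$(n+\beta+\gamma)(h_{n+1}-h_n)=(n+\alpha-1)(h_n-h_{n-1}).$$
Put $\ell=\beta+\gamma-\alpha$. Then $h_{n+1}-h_n\sim cn^{-\ell-1}$ with $c\ne0$, and $w_j^2\asymp j^{\ell-1}$. Square summability of the first column forces $\ell>0$ and $h_n\to0$.

By the recurrence, $(n+\beta+\gamma)h_{n+1}-(n+\alpha)h_n$ is constant. It tends to zero, so it vanishes. Log-convexity gives $0<h_1/h_0<1$, whence $\alpha>0$. Then $A_0C_1>0$ gives $\beta\gamma>0$. This is (i).

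*Laurent case.* By Lemma 9, $J$ is bounded, so $a_j^2$ and $b_j$ converge. The limit of $a_j^2$ is nonzero, since $J$ is not a scalar plus a compact operator.

Choose $q$ to be an exponent, and let $q^{\pm m}$, with $m\in\{1,2\}$, be the extreme exponents. The lowest powers of $q^j$ in $A$ and $C$ sum to zero, and $B$ has no negative powers. So one of $A,C$ is a multiple of $q^{mj}$. It must be $A$, since $C_0=0$.

If $m=1$, normalize $A=q^j$, $B=\beta q^j$ and $C=q^{1-j}(1-q^j)(1-\gamma q^{j-1})$. Then (R) gives (iii).

If $m=2$, then $p_q=(0,*,*)$ and $p_{1/q}=(0,0,*)$. By (3.1), we are in case (II) with, after normalization, $\rho=(1-\alpha x)/x$. So $h_n=(\alpha;q)_nq^{-\binom n2}$ with $\alpha<1$, and
$$v(x)=\big((1-\alpha x)(q-\alpha x),\ x(q-\alpha x),\ x^2\big).$$
Put $u=q^j$ and normalize $A=u^2/q$. Then $\Phi(u,0)=u^2$, so
$$\Phi(u,u')=u^2+u'^2+uu'\big(\kappa_1+\kappa_2(u+u')+\kappa_3uu'\big).$$
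Comparing powers of $x=uu'$ gives, up to additive constants,
$$B=\frac{\kappa_2u}q+\frac{\alpha(1+q)u^2}{q^2},\qquad C=s^2+\kappa_2s,\qquad s=\frac1u+\frac{\alpha u}q.$$
Since $C_0=0$, the sequence $C$ factors as
$$C=u^{-2}(1-u)(1-\alpha u/q)(1-\beta u/q)(1-\gamma u/q),$$
with $\beta\gamma=\alpha q$ and $q\kappa_2=-(q+\alpha+\beta+\gamma)$. Hence $w_j^2$ is proportional to $q^{2j^2-j}/(q,\alpha,\beta,\gamma;q)_j$, which gives (iv). ∎

### Proof of Theorem 5

The last computation applies to all parameters in (iv). After scaling its Jacobi matrix by $q^{3/2}$, it shows that $Q$ commutes with the stated $J$.

Put
$$\varphi_m(y)=\prod_{i<m}(1+q^{i+1/2}y+q^{2i+1}),\qquad s=-q^{1/2}.$$
By [12, §14.3], the monic orthogonal polynomials of $J$ are the continuous dual $q$-Hahn polynomials with parameters $s,\beta/s,\gamma/s$:
$$\frac{s^jp_j}{(\beta,\gamma;q)_j}=\sum_{m=0}^j\frac{(q^{-j};q)_m\,q^m}{(q,\beta,\gamma;q)_m}\varphi_m.$$
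Gaussian binomial inversion gives
$$\frac{\varphi_m}{(\beta,\gamma;q)_m}=\sum_{j=0}^m\binom mj_{\!q}\frac{q^{j^2/2}}{(\beta,\gamma;q)_j}\,p_j.$$
Let $e_j$ be the standard basis. We have $p_j(J)e_0=\sqrt{(q,\alpha,\beta,\gamma;q)_j}\,e_j$, and $\varphi_m(J)$ converges in norm. Letting $m\to\infty$,
$$\frac{\langle\varphi_\infty(J)e_0,e_j\rangle}{(\beta,\gamma;q)_\infty}=\frac{q^{j^2/2}(\alpha;q)_j}{\sqrt{(q,\alpha,\beta,\gamma;q)_j}}=Q_{j0}.$$
A matrix commuting with $J$ is determined by its first column, so the product formula follows.

The spectral measure of $J$ has a positive density on $(-2,2)$ and otherwise at most finitely many atoms [12, §14.3]. The analytic function $\varphi_\infty$ is strictly increasing on $[-2,2]$. This gives the stated spectrum. ∎
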